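# The exact strength of the Paris–Harrington principle for every dimension and every number of colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreuzer and Yokoyama proved that $P\Sigma_1$, bounded monotone enumeration, the relativized Paris–Harrington principle for pairs, and the totality of the relativized Ackermann function are all equivalent to the well-foundedness of $\omega^\omega$. We extend this five-way equivalence to every dimension $n\ge2$, every fixed number of colours $k\ge2$, and $\omega^a$-large homogeneous sets for every $0<a<\varepsilon_0$. In each case we compute the ordinal exactly. For the usual Paris–Harrington principle with $n\ge3$, it is a tower of $n-1$ omegas with $k-1$ on top. We also determine the growth rate of the unrelativized Paris–Harrington numbers for all fixed $n\ge 3$ and $k\ge 2$.

## 1. Introduction

All ordinals are below $\varepsilon_0$. Put $\omega_0(\xi)=\xi$ and $\omega_{j+1}(\xi)=\omega^{\omega_j(\xi)}$. The statement $\mathrm{WF}(\theta)$ says that there is no infinite descending sequence below $\theta$. We use Ketonen–Solovay largeness, recalled in Section 2. A set $H$ is $\omega$-large exactly when $|H|>\min H$.

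> $\mathrm{PH}^*(n,k;\alpha)$: every infinite set has a finite subset $A$ such that every colouring $[A]^n\to k$ has an $\alpha$-large homogeneous set.

For $\alpha=\omega$ this is the principle $\mathrm{PH}^*(n,k)$ of [KY]. We write $\mathrm{PH}^*(n)$ for $\forall k\,\mathrm{PH}^*(n,k)$. The unrelativized principle $\mathrm{PH}(n,k)$ considers only the infinite sets $[x,\infty)$.

### Previous results

The main theorem of Kreuzer and Yokoyama [KY] states that, over $I\Sigma_1$ or $\mathsf{RCA}_0$,
$$P\Sigma_1\iff \mathrm{BME}_*\iff \mathrm{PH}^*(2)\iff \mathrm A^*\iff \mathrm{WF}(\omega^\omega).$$
Pelupessy [Pe] extended the last equivalence to all ordinals up to $\varepsilon_0$. On the Ramsey side, the following is known.

* **Unboundedly many colours.** Dimension $n$ corresponds to $\omega_{n-1}(\omega)$, by work of Paris and of Ketonen and Solovay [KS, HP]. See [Y] for relativized versions and [MMV] for colourings of barriers.
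* **Pairs.** Le Houérou and Patey [LP] proved that, for finite $m$, every $k$-colouring of the pairs of an $\omega^{mk+3}$-large set with minimum at least 18 has an $\omega^m$-large homogeneous set. By [KPW], the exponent is optimal up to an additive constant. Causey and Doebele [CD] proved a sharp infinitary theorem on ranks for colourings of pairs in well-founded trees.
* **Fixed $n\ge3$ and fixed $k$.** Upper and lower bounds appear in [KS, BK, KPW]. For triples and two colours the growth is at least Ackermannian; see [KoS]. I know of no matching bounds for fixed $k$.

An additive loss in the exponent does not affect logical strength for pairs, but it does in higher dimensions. We therefore need bounds with no loss at all.

### New results

For $\beta>0$, define the following principles.

* $P\Sigma_1(\beta)$: for every $\Sigma^0_1$ partial function $\varphi$ and every $x\ge1$, there is a $\beta$-large set $\{s_0<\dots<s_l\}$ with $s_0\ge x$ such that $\varphi(u)\le s_{i+1}$ whenever $i<l$, $u\le s_i$ and $\varphi(u)$ is defined.
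* $\mathrm{BME}(\beta)$: suppose a tree is enumerated from its root, each stage adding finitely many children (possibly none) to one current leaf. Suppose nodes are enumerated with labels $\le\beta$ that strictly decrease from parent to child. Then the enumeration is eventually constant.
* $\mathrm A^*(\beta)$: $F^f_\beta$ is total for every $f$. Here $F^f_0=f$, $F^f_{\gamma+1}(x)=(F^f_\gamma)^{x+1}(1)$, and $F^f_\lambda(x)=F^f_{\lambda[x]}(x)$ for limit $\lambda$.

Asserting these for all finite $\beta$ gives the principles $P\Sigma_1$, $\mathrm{BME}_*$ and $\mathrm A^*$ of [KY]. In the first, requiring an increasing sequence above $x$ is harmless: interleave $\varphi$ with $u\mapsto u+x+1$.

Write $\oplus$ for the natural sum, and $a\otimes k$ for the natural sum of $k$ copies of $a$. Recall that $2^{\omega\gamma}=\omega^\gamma$. Given $a>0$ and $k\ge2$, set
$$\theta_2=\omega^{a\otimes k},\qquad \theta_{n+1}=2^{\theta_n}.$$
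For $n\ge3$ we have $\omega\theta_n=\theta_n$, and hence $\theta_{n+1}=\omega^{\theta_n}$.

**Theorem 1.** $\mathsf{RCA}_0$ proves the following. For all $n,k\ge2$ and $0<a<\varepsilon_0$, writing $\theta_n=\omega^\beta$,
$$P\Sigma_1(\beta)\iff \mathrm{BME}(\beta)\iff \mathrm{PH}^*(n,k;\omega^a)\iff \mathrm A^*(\beta)\iff \mathrm{WF}(\theta_n).$$

The parameters are quantified inside the theory. Taking $n=2$ and $a=1$ gives $\beta=k$, and quantifying over $k$ recovers the theorem of [KY].

Theorem 1 also holds over $I\Sigma_1$ in the first-order reading of [KY]. Indeed, the $\Delta_1$ sets of a model of $I\Sigma_1$ form a model of $\mathsf{RCA}_0$, and every unbounded $\Sigma_1$ set has an unbounded $\Delta_1$ subset.

**Corollary 2.** Over $\mathsf{RCA}_0$:

1. For $n\ge3$ and $k\ge2$, $\mathrm{PH}^*(n,k)$ is equivalent to $\mathrm{WF}(\omega_{n-1}(k-1))$.
2. For $n\ge2$, $\mathrm{PH}^*(n+1,2)$ is equivalent to $\mathrm{PH}^*(n)$. In particular, $\mathrm{PH}^*(3,2)$ is equivalent to the five principles of [KY].
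3. For standard $n\ge3$ and $k\ge2$, the principles $\mathrm{PH}^*(n,k)$ increase strictly in strength in the lexicographic order of $(n,k)$.

For the unrelativized principle, fix $n\ge3$ and $k\ge2$. Let $R(x)$ be the least $y$ such that every $k$-colouring of the $n$-subsets of $[x,y]$ has an $\omega$-large homogeneous set. Let $L(x)$ be the least $y$ such that $[x,y]$ is $\omega_{n-1}(k-1)$-large.

**Theorem 3.** There are elementary functions $g_1,g_2$ such that, for $x\ge2$,
$$R(x)\le L(g_1(x))\quad\text{and}\quad L(x)\le R(g_2(x)).$$
Moreover, $I\Sigma_1$ proves that $\mathrm{PH}(n,k)$ is equivalent to the totality of $L$.

The function $L$ grows at level $\omega_{n-2}(k-1)$ of the fast-growing hierarchy [KS]. Thus, for triples and two colours, the growth is exactly Ackermannian.

The main new content is the exact Ramsey bound in all dimensions, proved in Sections 3 and 4. The equivalence with $\mathrm A^*(\beta)$ is Pelupessy's. The equivalences with $P\Sigma_1(\beta)$ and $\mathrm{BME}(\beta)$ adapt arguments of [KY].

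The upper bound uses the grouping idea of [PY] and the Erdős–Rado tree [ER]. The lower bound uses Erdős–Hajnal stepping up [EHR]. Its case $n=3$ was suggested by the connection between monotone paths and down-sets in [MS]. Section 6 uses a variant of Friedman's method of slowing down descending sequences [Si].

## 2. Preliminaries

Write Cantor normal forms with repeated terms: $\xi=\omega^{\delta_1}+\dots+\omega^{\delta_r}$, where $\delta_1\ge\dots\ge\delta_r$. The $\delta_i$ are the *exponents* of $\xi$. Put
$$\operatorname{len}(\xi)=r,\qquad N(\xi)=r+\sum_iN(\delta_i),\qquad N(0)=0.$$
Only finitely many ordinals have a given norm $N$, and $N(\xi\oplus\eta)=N(\xi)+N(\eta)$.

The fundamental sequences are given by $0[x]=0$, $(\xi+1)[x]=\xi$, and, in normal form,
$$(\xi+\omega^{\gamma+1})[x]=\xi+\omega^\gamma x,\qquad (\xi+\omega^\lambda)[x]=\xi+\omega^{\lambda[x]}\quad(\lambda\text{ a limit}).$$
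A set $\{x_0<\dots<x_l\}$ is *$\xi$-large* if $\xi[x_0]\cdots[x_l]=0$. It is *exactly* $\xi$-large if, in addition, no proper initial segment is $\xi$-large.

**Lemma 4.** Let $x\ge1$.

(a) $N(\xi[x])\le xN(\xi)$.

(b) If $\gamma>0$, then $\omega^\gamma[x]=\omega^{\gamma[x]}m$ for some $1\le m\le x$.

(c) The exactly $\omega^\gamma m$-large sets are the unions of $m$ successive exactly $\omega^\gamma$-large sets. An $\omega^\gamma m$-large set is $\omega^\gamma m'$-large for all $m'\le m$.

(d) If $\eta<\xi$ and $N(\eta)<x$, then $\eta\le\xi[x]$.

(e) If $\xi>\lambda_0>\dots>\lambda_l>0$ and $N(\lambda_i)<x_i$ for all $i$, then $\{x_0<\dots<x_l\}$ is not $\xi$-large.

*Proof.* Parts (a)–(c) follow directly from the definitions.

Part (d) is clear for successor $\xi$. For limit $\xi=\xi'+\omega^\delta$, we prove the strict inequality by induction on $N(\xi)$. We may assume $\eta=\xi'+\zeta$ with $\zeta<\omega^\delta$. If $\delta$ is a successor, use that $\zeta$ has fewer than $x$ terms. If $\delta$ is a limit, all exponents of $\zeta$ are below $\delta[x]$ by induction.

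Part (e) follows by iterating (d). ∎

In Sections 3 and 4 we fix $k\ge2$ and $\alpha=\omega^a$ with $a>0$. Colourings have domains consisting of integers $\ge2$. A colouring $c:[A]^n\to k$ is *bad* if it has no $\alpha$-large homogeneous set.

The finite constructions in these two sections are primitive recursive, uniformly in $n,k,a$. All inductions are on natural numbers and have $\Pi^0_1$ hypotheses, so they are available in $\mathsf{RCA}_0$.

## 3. The upper bound

An *$n$-ranking* assigns an ordinal $\rho(A,c)$ to every finite bad colouring $c:[A]^n\to k$, subject to two conditions:

* the empty colouring has value $\theta_n$;
* the value strictly decreases when a bad colouring is extended to a bad colouring with one new largest point.

**Proposition 5.** For every $n\ge2$ there is an $n$-ranking. For fixed $n,k,a$, the norm $N(\rho(A,c))$ is bounded by an elementary function of $\max A$.

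### 3.1 Pairs

Put $e=a\otimes k$ and
$$P(u)=N(e)\,u!,\qquad M(u)=k^{2ku},\qquad q(u)=k^{u+M(u)}.$$
By the usual finite Ramsey bound, every $k$-colouring of the pairs of $M(u)$ points has a homogeneous set of size $2u$.

We use finite rooted trees whose nodes are integers $\ge2$, numbered in preorder. This means that a node is smaller than its descendants, and that if $v<v'$ are siblings then all descendants of $v$ are smaller than $v'$. We write $T_v$ for the subtree rooted at $v$. A *pruning* is a subtree with the same root, closed under parents, in which no internal node becomes a leaf.

**Lemma 6.** If the leaves of $T$ are coloured with $r$ colours, there is a pruning with monochromatic leaves in which every remaining node keeps at least a fraction $1/r$ of its children.

*Proof.* Working from the leaves to the root, give each internal node a most frequent colour of its children. Then, starting from the root, keep the children that have the root's colour. ∎

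Given a colouring $c$ of pairs of leaves, call a tree *canonical* if every internal node $u$ has exactly $2u$ children and $c(x,y)$ depends only on the last common ancestor of $x$ and $y$.

**Lemma 7.** Suppose each internal node $u$ of depth $d$ has at least $M(u)q(u)^d$ children. Then every $k$-colouring $c$ of pairs of leaves admits a canonical pruning.

*Proof.* We use induction on the height, the case of a single node being trivial. Let $r$ be the root. Keep $M(r)$ of its children, $v_1<\dots<v_{M(r)}$, and process their subtrees from last to first.

Processing $T_{v_j}$ will ensure the following: for each leaf $y<v_j$, the colour $c(y,y')$ is the same for all remaining leaves $y'$ of $T_{v_j}$. Call this colour $c_j(y)$.

To process $T_{v_i}$, colour each of its leaves $y$ by the two lists
$$\bigl(c(x,y):x<v_i\text{ a leaf}\bigr),\qquad \bigl(c_j(y):j>i\bigr).$$
This uses at most $k^{v_i+M(r)}\le q(v_i)$ colours. Apply Lemma 6. The first list secures the property just stated.

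Because of the second list, at the end the colour between leaves of $T_{v_i}$ and leaves of $T_{v_j}$ depends only on $\{i,j\}$. By Ramsey's theorem, keep $2r$ children for which it is constant.

An internal node $u$ of $T_{v_i}$ with original depth $d$ has depth $d-1$ in $T_{v_i}$. Since $q(v_i)\le q(u)$, it still has at least $M(u)q(u)^{d-1}$ children. Apply the induction hypothesis to each remaining $T_{v_i}$. ∎

A tree is *graded* if its nodes carry ordinal labels $e(u)$, the leaves are exactly the nodes labelled $0$, and every child of $u$ has the label
$$\max\{\xi<e(u):N(\xi)\le P(u)\}.\tag{1}$$
Prunings of graded trees are graded.

**Lemma 8.** Let $u$ be a node of a graded canonical tree $T$. Suppose
$$a_0\oplus\dots\oplus a_{k-1}<e(u),\qquad \sum_jN(a_j)\le P(u).$$
Then, for some $i<k$, the leaves of $T_u$ contain an $\omega^{a_i}u$-large set that is homogeneous in colour $i$.

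*Proof.* We use induction on the height of $T_u$. Since $e(u)>0$, the node $u$ has children $v_1<\dots<v_{2u}$. By (1), their labels are at least $\bigoplus_ja_j$. Let $i$ be the colour of the pairs whose last common ancestor is $u$.

For each $1\le t\le u$, we seek an exactly $\omega^{a_i}$-large set $H_t$ of colour $i$ among the leaves of $T_{v_{2t-1}}\cup T_{v_{2t}}$. Choose a leaf $z$ of $T_{v_{2t-1}}$. If $a_i=0$, take $H_t=\{z\}$.

Otherwise, put $v=v_{2t}$ and replace $a_i$ by $a_i[z]$. The natural sum is now below $e(v)$. The sum of the norms is at most $zP(u)\le P(v)$, because $u<z<v$. So the induction hypothesis applies at $v$.

* If it gives a colour $j\ne i$, we have an $\omega^{a_j}v$-large set of colour $j$. This set is $\omega^{a_j}u$-large, and the lemma is proved.
* If it gives colour $i$, we have an $\omega^{a_i[z]}v$-large set of colour $i$. By Lemma 4(b,c), it has an exactly $\omega^{a_i}[z]$-large initial segment $K$. Take $H_t=\{z\}\cup K$.

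If the first alternative never occurs, $H_1\cup\dots\cup H_u$ is the required set. ∎

**Construction of a 2-ranking.** Read the points of $A$ in increasing order, keeping a stack of ordinals that initially contains only $e$. On reading $u$, pop the top entry and use it as the label $e(u)$. Make $u$ a child of the node that pushed this entry; the first point is the root. If $e(u)>0$, push $M(u)q(u)^u$ copies of the ordinal (1).

Let $\rho(A,c)$ be the natural sum of $\omega^\xi$ over all stack entries $\xi$. It starts at $\omega^e=\theta_2$ and strictly decreases at each step. It remains to show that the stack never empties when $c$ is bad.

Suppose it empties. We have then built a graded tree, with root $z$ say, in which every internal node $u$ has $M(u)q(u)^u$ children. By Lemma 6, prune it so that $c(z,y)$ has a constant value $i$ on the leaves $y$. Each internal node $u$ keeps at least $M(u)q(u)^{u-1}$ children and has depth less than $u$. So Lemma 7 gives a canonical pruning.

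Apply Lemma 8 at $z$, with $a_i=a[z]$ and $a_j=a$ for $j\ne i$. The natural sum is below $e$, and the norms sum to at most $zN(e)\le P(z)$. A resulting set of colour $j\neq i$ is $\alpha$-large. A resulting set of colour $i$ is $\alpha[z]$-large, so adding $z$ gives an $\alpha$-large homogeneous set. Either way, $c$ is not bad.

Finally, with $y=\max A$, the stack has at most $1+yM(y)q(y)^y$ entries, each of norm at most $P(y)$. This gives the elementary norm bound.

### 3.2 From $n$ to $n+1$

Let $\rho$ be an $n$-ranking. To every finite bad colouring $c:[A]^{n+1}\to k$ we attach a finite set $S(A,c)$ of colourings $d:[B]^n\to k$, with $B\subseteq A$, such that:

* **(S1)** if $(B,d)\in S(A,c)$, $s\in[B]^n$, $b\in B$ and $b>\max s$, then $c(s\cup\{b\})=d(s)$;
* **(S2)** every colouring of $[A]^n$ restricts to some member of $S(A,c)$.

For $A=\emptyset$, let $S$ contain only the empty colouring. Suppose a new largest point $x$ is added. By (S2), the colouring $s\mapsto c(s\cup\{x\})$ restricts to some $(B,d)\in S$. Take the first such member and replace it by all its extensions to $B\cup\{x\}$. There are at most $k^{2^{|B|}}$ of these.

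Condition (S1) is preserved by the choice of $(B,d)$. Condition (S2) is preserved because all extensions are included.

By (S1), every $d$-homogeneous subset of $B$ is $c$-homogeneous. So every member of $S(A,c)$ is bad. For such a member, write $\rho(B,d)=\omega\gamma+m$ with $m$ finite, put $j=|B|$, and define
$$W(B,d)=\omega^\gamma\cdot k^{m2^{j+m}}.$$
Now set
$$\rho'(A,c)=\bigoplus_{(B,d)\in S(A,c)}W(B,d).$$
The empty colouring has value $2^{\theta_n}=\theta_{n+1}$.

Consider the extensions that replace $(B,d)$. Each has rank $\omega\gamma'+m'$, where either $\gamma'<\gamma$, or $\gamma'=\gamma$ and $m'<m$. If $m=0$, the natural sum of their weights is below $\omega^\gamma=W(B,d)$. If $m>0$, the coefficient of $\omega^\gamma$ in that sum is at most
$$k^{2^j}\cdot k^{(m-1)2^{j+m}}<k^{m2^{j+m}},$$
and no larger exponent occurs. Hence $\rho'$ strictly decreases and is an $(n+1)$-ranking.

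We have $N(\gamma),m\le N(\rho(B,d))$ and $|S(A,c)|\le1+|A|k^{2^{|A|}}$, so the norm bound stays elementary. The recursion on $n$ is primitive recursive, since for a given $A$ it involves only the finitely many colourings on subsets of $A$. This proves Proposition 5. ∎

**Proof that $\mathrm{WF}(\theta_n)$ implies $\mathrm{PH}^*(n,k;\alpha)$.** If $A$ has a bad colouring, let $\rho^*(A)$ be the maximum of $\rho(A,c)$ over its bad colourings $c$. Restrictions of bad colourings are bad, so $\rho^*$ strictly decreases under proper end extension.

Suppose $X$ is a counterexample to $\mathrm{PH}^*(n,k;\alpha)$. Then $\rho^*$, applied to the nonempty finite initial segments of $X\setminus\{0,1\}$, gives an infinite descending sequence below $\theta_n$. ∎

## 4. The lower bound

An *$n$-certificate* consists of a $k$-colouring $\chi$ of the descending $n$-tuples below $\theta_n$, together with finite sets $E(\eta)\subseteq\alpha$ for $\eta<\theta_n$, such that:

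> for every $\chi$-homogeneous sequence $\eta_0>\dots>\eta_l$, there are labels $\lambda_i\in E(\eta_i)$ with $\lambda_0>\dots>\lambda_l$.

Sequences with fewer than $n$ members count as homogeneous.

**Proposition 9.** For every $n\ge2$ there is an $n$-certificate. If $a=1$ and $n\ge3$, it satisfies $\max E(\eta)<N(\eta)+n^2$.

### 4.1 Digits and pairs

Write $a=\omega^{b_1}+\dots+\omega^{b_r}$ in normal form. List $\omega^{\omega^{b_1}},\dots,\omega^{\omega^{b_r}}$, repeating each entry $k$ times consecutively. If $a$ is infinite, put one extra $\omega$ at the front. Call the resulting list $\nu_0,\dots,\nu_s$. Then $\nu_0=\omega$, and
$$\nu_0\nu_1\cdots\nu_s=\theta_2,\qquad \prod_{t\equiv i\ (\mathrm{mod}\ k)}\nu_t=\alpha\quad\text{for each }i.$$
Products are taken in increasing order of $t$. When $a$ is infinite, the extra factor $\omega$ is absorbed because $1+a=a$.

Identify ordinals below $\theta_2$ with digit tuples $p=(p_0,\dots,p_s)$, where $p_t<\nu_t$. Tuples are compared at their highest differing digit. Let $\pi_i(p)<\alpha$ be the ordinal formed by the digits with $t\equiv i\pmod k$. Reading the subscript of $\pi$ modulo $k$, we have:

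> **(∗)** If $p_t>p'_t$, and $p_{t'}=p'_{t'}$ for all $t'>t$ with $t'\equiv t\pmod k$, then $\pi_t(p)>\pi_t(p')$.

Colour a pair $p>p'$ by the index of its highest differing digit, modulo $k$. Put $E(p)=\{\pi_i(p):i<k\}$. By (∗), this is a 2-certificate.

### 4.2 Differences of ordinals

For $\eta>\eta'$, let $\delta(\eta,\eta')$ be the largest exponent that occurs a different number of times in $\eta$ and $\eta'$. It occurs more often in $\eta$. For a descending sequence $(\eta_i)$, write $\delta_i=\delta(\eta_i,\eta_{i+1})$. We need two facts.

* **(D1)** For $i<j$, $\delta(\eta_i,\eta_j)=\max(\delta_i,\dots,\delta_{j-1})$.
* **(D2)** If $\delta_i\le\dots\le\delta_j$, then $\delta_j$ is an exponent of $\eta_i$, and $j-i<\operatorname{len}(\eta_i)$.

Fact (D1) is immediate from the lexicographic comparison of normal forms. For (D2), let $L_t$ be the list of terms of $\eta_t$ with exponent at least $\delta_t$. It is nonempty and ends with $\omega^{\delta_t}$. If $\delta_t\le\delta_{t+1}$, then $L_{t+1}$ is a proper initial segment of $L_t$. Both assertions follow.

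### 4.3 Triples, with no extra colour

We have $\theta_3=\omega^\gamma$, where $\gamma=\nu_1\cdots\nu_s$. Write the digits of $\delta<\gamma$ as $\delta^{(1)},\dots,\delta^{(s)}$. Write $\xi\succ_t\delta$ if $\xi>\delta$ and their highest differing digit has index greater than $t$. This relation is transitive and depends only on the digits above $t$.

For an exponent $\delta$ of $\eta<\theta_3$, define a tuple $p(\eta,\delta)$ by
$$p_0(\eta,\delta)=\text{the number of terms of $\eta$ with exponent at least }\delta,$$
$$p_t(\eta,\delta)=\delta^{(t)}\oplus\bigoplus_{\xi\succ_t\delta}\bigl(\xi^{(t)}+1\bigr)\qquad(1\le t\le s).$$
Here $\xi$ ranges over the distinct exponents of $\eta$. Each $\nu_t$ is an infinite power of $\omega$, so $p_t(\eta,\delta)<\nu_t$.

**Lemma 10.** If $\theta_3>\eta_0>\eta_1>\eta_2$, then $\pi_i(p(\eta_0,\delta_0))>\pi_i(p(\eta_1,\delta_1))$ for some $i<k$.

*Proof.* Put $p=p(\eta_0,\delta_0)$ and $p'=p(\eta_1,\delta_1)$. The ordinals $\eta_0$ and $\eta_1$ have the same terms with exponent greater than $\delta_0$.

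*Case $\delta_0=\delta_1$.* The digits of $p$ and $p'$ with positive index agree, and $p_0>p'_0$. Apply (∗).

*Case $\delta_0>\delta_1$.* Let $t$ be the index of their highest differing digit. For $t'\ge t$, the conditions $\xi\succ_{t'}\delta_0$ and $\xi\succ_{t'}\delta_1$ are equivalent, and they imply $\xi>\delta_0$. So the sums over $\xi$ in $p_{t'}$ and $p'_{t'}$ coincide. Thus $p$ and $p'$ agree above $t$, and $p_t>p'_t$. Apply (∗).

*Case $\delta_0<\delta_1$.* Now $\delta_1$ is an exponent of $\eta_0$, and $p'=p(\eta_0,\delta_1)$. Let $t\ge1$ be the index of the highest differing digit of $\delta_0$ and $\delta_1$. Again $p$ and $p'$ agree above $t$. We claim that $p_{t-1}>p'_{t-1}$.

If $t=1$, this holds because $p_0$ counts all terms counted by $p'_0$, and also a term $\omega^{\delta_0}$. If $t>1$, then $\delta_1\succ_{t-1}\delta_0$. So the sum over $\xi$ in $p_{t-1}$ contains every summand of the corresponding sum in $p'_{t-1}$, and also the summand $\delta_1^{(t-1)}+1$. This proves the claim.

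Since $k\ge2$, the indices $t$ and $t-1$ have different residues. Hence (∗) applies at $t-1$. ∎

Colour each triple by the least $i$ given by Lemma 10. Put
$$E(\eta)=\{0\}\cup\{1+\pi_i(p(\eta,\delta)):i<k,\ \delta\text{ an exponent of }\eta\}.$$
Given a homogeneous sequence $\eta_0>\dots>\eta_l$ of colour $i$, use the labels $1+\pi_i(p(\eta_j,\delta_j))$ for $j<l$, followed by $0$. This shows that we have a 3-certificate.

If $a=1$, each $\pi_i$ is a single digit, and every $p_t(\eta,\delta)$ is at most $N(\eta)$. So $\max E(\eta)\le N(\eta)+1$.

### 4.4 From $n$ to $n+1$, for $n\ge3$

Let $(\chi,E)$ be an $n$-certificate. For $\eta_0>\dots>\eta_n$ below $\theta_{n+1}=\omega^{\theta_n}$, define
$$\chi'(\eta_0,\dots,\eta_n)=\begin{cases}0&\text{if }\delta_0\le\delta_1,\\ \chi(\delta_0,\dots,\delta_{n-1})&\text{if }\delta_0>\dots>\delta_{n-1},\\ 1&\text{otherwise.}\end{cases}$$
Put
$$E'(\eta)=\{0,\dots,n-1\}\cup\{n+\lambda+m:\ \delta\text{ an exponent of }\eta,\ \lambda\in E(\delta),\ m\le\operatorname{len}(\eta)\}.$$
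This is a finite subset of $\alpha$.

Let $\eta_0>\dots>\eta_l$ be $\chi'$-homogeneous. If $l<n$, label $\eta_i$ by $l-i$. Otherwise put $h=l-n+1$.

There is no $i$ with $i+2\le h$ and $\delta_i>\delta_{i+1}\le\delta_{i+2}$. For if there were, the consecutive $(n+1)$-tuple starting at $\eta_i$ would have colour $1$, since $n\ge3$, while the one starting at $\eta_{i+1}$ would have colour $0$. Hence, for some $j\le h$,
$$\delta_0\le\dots\le\delta_j>\delta_{j+1}>\dots>\delta_h.$$

Take $j\le i_1<\dots<i_n\le h$. By (D1), the tuple $(\eta_{i_1},\dots,\eta_{i_n},\eta_{i_n+1})$ has differences $\delta_{i_1},\dots,\delta_{i_n}$. So $\delta_j>\dots>\delta_h$ is $\chi$-homogeneous. Choose descending labels $\lambda_i\in E(\delta_i)$ for $j\le i\le h$, and label $\eta_i$ by
$$\begin{cases}n+\lambda_j+(j-i)&\text{if }i<j,\\ n+\lambda_i&\text{if }j\le i\le h,\\ l-i&\text{if }i>h.\end{cases}$$
These labels strictly decrease. The label of $\eta_i$ belongs to $E'(\eta_i)$; for $i<j$ this follows from (D2). So $(\chi',E')$ is an $(n+1)$-certificate.

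For every exponent $\delta$ of $\eta$ we have $N(\delta)+\operatorname{len}(\eta)\le N(\eta)$. Thus, when $a=1$, this step increases the additive constant in the bound on $\max E$ by at most $n$. This proves Proposition 9. ∎

**Proof that $\mathrm{PH}^*(n,k;\alpha)$ implies $\mathrm{WF}(\theta_n)$.** Suppose $(\eta_i)$ is an infinite descending sequence below $\theta_n$. Recursively let $x_i\ge2$ be least such that it exceeds all earlier $x_j$ and all $N(1+\lambda)$ with $\lambda\in E(\eta_i)$. Transfer $\chi$ to $X=\{x_i:i\in\mathbb N\}$ by identifying $x_i$ with $\eta_i$.

Every finite homogeneous set has descending labels $\lambda_i$. Lemma 4(e), applied to the ordinals $1+\lambda_i$, shows that it is not $\alpha$-large. So $X$ is a counterexample to $\mathrm{PH}^*(n,k;\alpha)$. ∎

**Remark.** Consider the tree of finite sets that admit a bad colouring, ordered by end extension. Its rank is exactly $\theta_n$. The function $\rho^*$ gives the upper bound. The last construction maps the tree of descending sequences below $\theta_n$ into it, preserving proper extension, and so gives the lower bound.

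## 5. The remaining equivalences

Work in $\mathsf{RCA}_0$ and let $\beta>0$. Pelupessy [Pe, Lemma 1] proves in $\mathsf{RCA}_0$ that $\omega^\beta$ is well founded if and only if $F^f_\beta$ is total for every $f$. The following three implications therefore complete the proof of Theorem 1.

**$\mathrm{WF}(\omega^\beta)$ implies $P\Sigma_1(\beta)$.** Let $\varphi_t$ be the finite part of $\varphi$ enumerated by stage $t$. Define
$$s^t_0=x,\qquad s^t_{i+1}=\max\bigl(\{s^t_i+1\}\cup\{\varphi_t(u):u\le s^t_i\}\bigr),\qquad \beta^t_i=\beta[s^t_0]\cdots[s^t_i].$$
Stop at the first $l$ with $\beta^t_l=0$. Such an $l$ exists by $\mathrm{WF}(\beta)$. Let $m^t_i$ be the number of $u\le s^t_i$ outside the domain of $\varphi_t$, and put
$$\xi_t=\sum_{i\le l}\omega^{\beta^t_i}m^t_i<\omega^\beta.$$

Suppose $\{s^t_0,\dots,s^t_l\}$ does not witness $P\Sigma_1(\beta)$. Then, for some $t'>t$ and $i\le l$, the functions $\varphi_{t'}$ and $\varphi_t$ differ on $[0,s^t_i]$. For this $t'$, take the least such $i$.

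On passing from $t$ to $t'$, the values $s_j,\beta_j$ for $j\le i$ and $m_j$ for $j<i$ are unchanged, while $m_i$ decreases. All later exponents are below $\beta_i$. Hence $\xi_{t'}<\xi_t$. If no stage gave a witness, iterating this search would give an infinite descending sequence below $\omega^\beta$.

**$P\Sigma_1(\beta)$ implies $\mathrm{BME}(\beta)$.** Code nodes by natural numbers. A node $u$ receives children at most once. When it does, let $\varphi(u)$ be the least number exceeding those children and the norms of their labels.

We may assume that the root receives children. Apply $P\Sigma_1(\beta)$ with $x=\varphi(\mathrm{root})$ to obtain $s_0<\dots<s_l$. By Lemma 4(d) and $\Pi^0_1$ induction on $i\le l$, every node of depth $i+1$ is at most $s_i$ and has label at most $\beta[s_0]\cdots[s_i]$.

Nodes of depth $l+1$ therefore have label $0$ and no children. So all nodes other than the root are at most $s_l$. By bounded $\Sigma^0_1$ comprehension and collection, they have all appeared by some stage.

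**$\mathrm{BME}(\beta)$ implies $\mathrm{WF}(\omega^\beta)$.** Suppose $\omega^\beta=\eta_0>\eta_1>\cdots$. Start with a root labelled $\beta$. At stage $i$, maintain a list of distinct leaves, one for each term of $\eta_i$, each labelled by the exponent of its term.

Write $\eta_i=\xi+\omega^\delta+\cdots$ and $\eta_{i+1}=\xi+\zeta$, where $\xi$ is the longest common initial part of the two normal forms. Then $\zeta<\omega^\delta$. Give the leaf for the displayed term $\omega^\delta$ one child for each term of $\zeta$, labelled by its exponent. The new list consists of the leaves for $\xi$, followed by these children.

By $\mathrm{BME}(\beta)$, we have $\zeta=0$ at all sufficiently late stages. From then on, $\operatorname{len}(\eta_i)$ decreases at every step, which is impossible. Theorem 1 is proved. ∎

**Proof of Corollary 2.** For $a=1$ we have $\theta_2=\omega^k$, $\theta_3=\omega^{\omega^{k-1}}$, and in general $\theta_n=\omega_{n-1}(k-1)$ for $n\ge3$. This gives part 1.

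For each $n\ge2$, the supremum of these ordinals over $k$ is $\omega_{n-1}(\omega)=\omega_n(1)$. This is the ordinal of $\mathrm{PH}^*(n+1,2)$, which gives part 2.

For part 3 we use the theorem of Carlucci, Mainardi and Rathjen [CMR]: if $\sigma>0$ and $\omega\sigma=\sigma$, the proof-theoretic ordinal of $\mathsf{RCA}_0+\mathrm{WF}(\sigma)$ is $\sigma^\omega$. In particular, that theory does not prove $\mathrm{WF}(\sigma^\omega)$. For $\sigma=\omega_{n-1}(k-1)$ we have
$$\sigma^\omega\le\omega_{n-1}(k)<\omega_n(1),$$
so part 1 gives strictness. ∎

## 6. The unrelativized principle

Fix $n\ge3$, $k\ge2$ and $a=1$. Write $\theta=\theta_n$, so that $\omega^3\theta=\theta$. We argue in $I\Sigma_1$. Call a descending sequence $\zeta_0>\zeta_1>\cdots$ *$z$-slow* if $N(\zeta_j)\le z+j$ for all $j$.

**Lemma 11.** Let $f$ be a fixed iterate of $x\mapsto 2^x$. There is an elementary function $g$, with $g(x)\ge x$, that has the following property. If $\theta>\eta_0>\dots>\eta_{m-1}$ and $N(\eta_i)\le f(x+i)$ for all $i$, then there is a $g(x)$-slow sequence below $\theta$ of length $m$.

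*Proof.* We first construct $z$-slow sequences below $\omega^d$, whose lengths we call $w_d(z)$. For $d=1$, use $z-1,\dots,0$, so that $w_1(z)=z$.

To pass from $d$ to $d+1$, put
$$r=\lfloor z/(d+2)\rfloor,\qquad z_0=r,\qquad z_{i+1}=z_i+w_d(z_i).$$
For $i<r$, let block $i$ consist of the ordinals $\omega^d(r-1-i)+\zeta$, where $\zeta$ runs through the $z_i$-slow sequence below $\omega^d$. Concatenate the blocks.

Entry $j$ of block $i$ has position $z_i-r+j$ and norm at most $(d+1)r+z_i+j$. So the sequence is $z$-slow, and $w_{d+1}(z)=z_r-r$.

Thus $w_2$ grows exponentially, and $w_3$ eventually dominates every fixed iterate of the exponential. Increasing $x$ by a constant if necessary, we may assume $w_3(z)>4f(z+1)$ for all $z\ge x$.

Now replace each $\eta_i$ by the block of ordinals $\omega^3\eta_i+\zeta$, where $\zeta$ runs through an $(x+i)$-slow sequence below $\omega^3$ of length $4f(x+i+1)+1$. The result is a descending sequence below $\omega^3\theta=\theta$.

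Since $N(\omega^3\eta)\le4N(\eta)$, entry $j$ of block $i$ has norm at most $4f(x+i)+x+i+j$. For $i\ge1$, its position is at least $4f(x+i)+i+j$. So the whole sequence is $(x+4f(x))$-slow. Keep its first $m$ entries. ∎

**Proof of Theorem 3.** Choose $f$ as in Lemma 11 so that it bounds both $y\mapsto N(\theta)\,y!$ and the norm bound of Proposition 5. Let $g$ be given by the lemma, and put $z=g(x)$.

Suppose $[x,x+m-1]$ has a bad colouring. Ranking its restrictions to the intervals $[x,x+i]$ gives a sequence to which Lemma 11 applies. So there is a $z$-slow sequence $(\zeta_i)_{i<m}$ below $\theta$. By Lemma 4(e), applied to the ordinals $1+\zeta_i$, the interval $[z+2,z+m+1]$ is not $\theta$-large. Hence, if $L(z+2)$ exists, so does $R(x)$, and
$$R(x)\le L(g(x)+2).$$

Conversely, suppose $[x,x+m-1]$ is not $\theta$-large. The ordinals $\theta[x]\cdots[x+i]$, for $i<m$, strictly decrease. By Lemma 4(a), their norms are at most $N(\theta)(x+i)!$. So again there is a $z$-slow sequence $(\zeta_i)_{i<m}$ below $\theta$.

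Identify the integer $z+n^2+i$ with $\zeta_i$, and use the colouring of Proposition 9. A homogeneous set with minimum $z+n^2+i$ has descending labels that are natural numbers below $N(\zeta_i)+n^2\le z+n^2+i$. Its size is therefore at most its minimum. So this is a bad colouring of $[z+n^2,z+n^2+m-1]$. Hence, if $R(z+n^2)$ exists, so does $L(x)$, and
$$L(x)\le R(g(x)+n^2).$$

Finally, $\mathrm{PH}(n,k)$ says that $R$ is total, so it is equivalent to the totality of $L$. ∎
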